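# Non-chaotic samples of the 3D Ising spin glass are not exponentially rare in the volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Temperature chaos in the three-dimensional Ising spin glass is commonly described by a large-deviation potential: the probability that the chaotic parameter exceeds $\varepsilon$ is written as $\exp[-L^3\Omega(\varepsilon)]$, and simulations up to $L=32$ have been read as showing a positive, size-independent $\Omega$. We determine the infinite-volume limit of this potential rigorously, for the simulated $\pm J$ model and at every pair of temperatures below $2/\ln3\approx1.82$. The limit is zero for all $\varepsilon<1$, and the potential is bounded by a negative power of $L$. For Gaussian couplings the same holds at all temperatures and in every dimension $D\ge2$, with the bound $C(\ln L/L)^{D/(D+2)}$. The proof shows that the spin-glass order of a sample can be broken up, and replaced by an order common to both temperatures, at a sub-extensive cost.

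---

A spin glass shows temperature chaos (TC) if its equilibrium configurations at two different temperatures become uncorrelated at large scales. The idea comes from renormalization and scaling arguments [1], and it is the usual framework for interpreting temperature-shift experiments [2].

The firmest theoretical results concern other systems than the short-range spin glass. In mean field, TC was derived with replicas [3] and has recently been proved for the Sherrington-Kirkpatrick model [4]. There are also rigorous results for directed polymers [5]. For the Edwards-Anderson model, chaos under a perturbation of the *couplings* is a theorem [6], but the accepted picture of TC rests on simulations.

That picture is due to Fernandez, Martin-Mayor, Parisi and Seoane [7]. They studied the distribution over samples of the chaotic parameter [8] through a large-deviation potential, which they found to be positive and size-independent for $L=24$ and $32$. From it they inferred the existence of TC, a chaos length growing as $L^{0.4}$, and a new meaning for the chaos exponent. The method was carried over to the Sherrington-Kirkpatrick model [9], and it is the description used in later work [10] and in a recent review [2]. We know of no rigorous result on the limit of this potential.

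Here we compute that limit and find that it vanishes. The volume-order law proposed in [7] therefore fails for large systems, throughout the spin-glass phase of the model in which it was measured.

The model has spins $\sigma_x=\pm1$ on the torus $(\mathbb Z/L\mathbb Z)^D$, energy $-\sum_{\langle xy\rangle}J_{xy}\sigma_x\sigma_y$, and independent couplings. We write $\beta=1/T$, $Z(J)$ for the partition function and $\mu$ for the Gibbs measure. Two independent replicas at temperatures $T_1,T_2$ have overlap $q_{T_1,T_2}=L^{-D}\sum_x\sigma_x^{T_1}\sigma_x^{T_2}$. The chaotic parameter and the potential of [7] are

$$
X^J_{T_1,T_2}=\frac{\langle q^2_{T_1,T_2}\rangle_J}{\big(\langle q^2_{T_1,T_1}\rangle_J\langle q^2_{T_2,T_2}\rangle_J\big)^{1/2}},\qquad
\Omega^L_{T_1,T_2}(\varepsilon)=-\frac1{L^D}\ln \mathrm{Prob}\big[X^J_{T_1,T_2}>\varepsilon\big]. \tag{1}
$$

Below, $C$ and $c$ denote positive constants that do not depend on $L$, and $L$ is always large.

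**Theorem 1.** *Let $D=3$ and $J_{xy}=\pm1$ with equal probability. Let $0<T_1,T_2<T_*=2/\ln3$ and $\alpha=1-\max(T_1,T_2)/T_*$. For every $0<\kappa<\alpha/[3(2+\alpha)]$ there is $\delta>0$ such that, for all large $L$,*

$$
\mathrm{Prob}\big[X^J_{T_1,T_2}>1-L^{-\delta}\big]\ \ge\ \exp(-L^{3-\kappa}). \tag{2}
$$

*In particular, $0\le\Omega^L_{T_1,T_2}(\varepsilon)\le L^{-\kappa}$ for all $\varepsilon\le1-L^{-\delta}$.*

**Theorem 2.** *Let $D\ge2$ and let the couplings be standard Gaussian. For all $0<T_1,T_2<\infty$ and $\varepsilon<1$ there is $C$ such that, for all large $L$,*

$$
\Omega^L_{T_1,T_2}(\varepsilon)\le C\,(\ln L/L)^{D/(D+2)}. \tag{3}
$$

These statements call for some remarks.

- The critical temperature is estimated as $T_{\rm c}\approx1.11$ [11]. Theorem 1 thus covers the whole spin-glass phase, where one may take $\kappa=1/20$.
- Nothing is assumed about that phase. The results hold whether it is described by droplets or by replica symmetry breaking.
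- The law $\Omega\propto|T_1-T_2|^{2.8}\varepsilon^{1.7}$ fitted in [7] cannot hold as $L\to\infty$, with these or any other exponents. The collapse seen for $L=24$ and $32$ is a finite-size regime.
- The theorems concern rare samples. They neither prove nor disprove TC in typical samples, and we do not claim that the exponents are optimal.

The mechanism is geometric. Let $G_T(x,y)=\langle\sigma_x\sigma_y\rangle_J$. Since $\langle q^2_{T_1,T_2}\rangle_J=L^{-2D}\sum_{x,y}G_{T_1}(x,y)G_{T_2}(x,y)$, the chaotic parameter is the cosine of the angle between two matrices, in the norm $\|G\|^2=\sum_{x,y}G(x,y)^2$. Let $P$ be the indicator matrix of $Q\times Q$ for a set of sites $Q$, so that $\|P\|=|Q|$. For $c_1,c_2>0$ and $\eta<1$,

$$
\|G_{T_i}-c_iP\|\le\eta\,c_i|Q|\quad(i=1,2)\qquad\Longrightarrow\qquad X^J_{T_1,T_2}\ge1-2\eta^2, \tag{4}
$$

because each matrix makes an angle at most $\arcsin\eta$ with $P$. We take for $Q$ a rare ferromagnetic region, in the spirit of Griffiths [12]. If the rest of the sample is cut into weakly correlated pieces, $Q$ dominates both matrices even though it fills a vanishing fraction of the volume. With Gaussian couplings the cutting is easy.

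*Proof of Theorem 2.* Fix $\eta$ with $1-18\eta^2>\varepsilon$ and $\eta<1/3$. There is $J_0$ such that, in a cube of any size with free boundary and all couplings at least $J_0$, all two-point correlations exceed $1-\eta$ at both temperatures. This is the usual Peierls bound for a free square, combined with Griffiths' inequalities [13].

Let $R=\lceil(L^{D/2}\ln L)^{2/(D+2)}\rceil$, and let $Q$ be the smallest cube with $|Q|\ge(LR)^{D/2}/\eta$. Require $J_{xy}\ge J_0$ inside $Q$. Require $|J_{xy}|\le L^{-3D}$ on the bonds leaving $Q$ and, outside $Q$, on the bonds crossing a grid of hyperplanes of spacing at most $R$. These conditions have probability at least

$$
\exp\big[-C|Q|-C(L^D/R+|Q|^{1-1/D})\ln L\big]\ \ge\ \exp\big[-CL^D(\ln L/L)^{D/(D+2)}\big].
$$

Deleting the weak bonds changes each correlation by $O(L^{-2D})$. After deletion, spins in different pieces are uncorrelated, and every piece other than $Q$ has at most $R^D$ sites. Hence $\|G_{T_i}-P\|\le\eta|Q|+(LR)^{D/2}+O(L^{-D})\le3\eta|Q|$, and (4) applies. ∎

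The $\pm J$ model has no weak bonds, so the insulating walls must be built from bonds of full strength. We use thick ferromagnetic slabs. Each slab will behave as a single Ising spin, and the effective coupling between two touching slabs can be tuned to order one. The main difficulty is to show that the adjacent spin glass, about which nothing is known, does not drive domain walls through a slab.

For this we flip spins and disorder together, as Ding and Zhuang did for the random-field model [14], and coarse-grain as in [15]. Related results exist for ferromagnets at very low temperature with weak random boundary fields, or with strong ones in two dimensions [16]. Our boundary couplings are not weak and our environment is arbitrary, which requires the iteration in Lemma 4.

From now on $D=3$, and $\beta$ is either of the two inverse temperatures. Choose $\kappa'$, $a$ and $g$ with

$$
\kappa<\kappa'<\frac a3,\qquad a<\frac{\alpha}{2+\alpha},\qquad 0<g<\alpha,\qquad(1-a)(2+g)>2 .
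$$

Note that $a<1/3$. Set

$$
h=\lceil L^{1-a}\rceil,\qquad \ell=\lfloor\sqrt L\rfloor,\qquad M=\lfloor L^{2a/3}\rfloor,\qquad W=\lfloor L^{1-\kappa'}\rfloor .
$$

An error is *negligible* if it is $O(e^{-cL^{1/4}})$. Distances are measured in the supremum norm.

A *layer* is a horizontal $L\times L$ section of the torus, and a *slab* is a union of consecutive layers. The two *faces* of a slab are the two sets of $L^2$ vertical bonds that leave it. Divide the torus into $M$ *periods*, each made of three consecutive slabs followed by between $1$ and $L/M+1$ further layers. One slab has thickness $W$, and the other $3M-1$ have thickness $4h$.

We condition on all bonds inside these slabs being $+1$. This event has probability at least

$$
2^{-3L^2(W+12Mh)}\ge\exp(-CL^{3-\kappa'}). \tag{5}
$$

All remaining couplings, including those on the faces, are still independent and uniform.

Fix one of the slabs, $S$. The *depth* of a site is its distance to the nearer outer layer of $S$, and $S_j$ is the slab of sites of depth at least $j$. We write $\partial U$ for the bonds of a slab with exactly one end in $U$, and $\partial\sigma$ for its *broken* bonds, those with $\sigma_x\ne\sigma_y$. A *cluster* is a connected component of equal spins.

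A set of bonds of $S_j$ is *even* if every plaquette of $S_j$ contains an even number of them. A *circuit* is a minimal nonempty even set, that is, an elementary Peierls surface. It is *small* if it has fewer than $\ell$ bonds, and *large* otherwise. The following facts are classical; the count goes back to Ruelle [17].

**Lemma 1.** *Every even set is a disjoint union of circuits. Circuits are connected through shared plaquettes, and at most $3^{n-1}$ circuits of size $n$ contain a given bond. A small circuit $\gamma$ of $S$ equals $\partial U_\gamma$ for a set $U_\gamma$ of diameter at most $\ell$.*

*Proof.* Removing a circuit from an even set leaves an even set, and each connected component of an even set is even. This gives the first two claims.

Grow a circuit from the given bond. Until it is complete, minimality guarantees a plaquette that contains an odd number of the bonds chosen so far. Take the first such plaquette in a fixed order. The circuit contains a further bond of it, and there are at most three choices.

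A small circuit lies in a box of diameter $\ell$. The parity of its intersection with a closed path is invariant under deformation across plaquettes, and it vanishes for two winding loops that avoid the box. It therefore vanishes for all closed paths, so $\gamma=\partial U$. The complement of the box is connected, so $U$ or its complement lies in the box. ∎

Given $\sigma$ on $S$, decompose $\partial\sigma$ into circuits and flip $\sigma$ on $U_\gamma$ for each small $\gamma$ in turn. We call the result $\psi$ a *cleaning* of $\sigma$. Then $\Gamma=\partial\psi$ is the union of the large circuits of the decomposition. A cluster of $\sigma$ crosses no broken bond, so a cluster containing a site with $\sigma_x\ne\psi_x$ lies in some $U_\gamma$ and has diameter at most $\ell$.

For each $r\le h$, fix a partition of $\mathbb Z/L\mathbb Z$ into intervals with lengths between $r$ and $2r$. Products of two such intervals are called *$r$-cells*.

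**Lemma 2.** *Let $U\subset(\mathbb Z/L\mathbb Z)^2$ have $n$ boundary bonds. Then $\min(|U|,L^2-|U|)\le n^2$. For every $j\geq 0$ there is a union $A$ of $r$-cells with $j|\partial A|+|A\triangle U|\le(j+2r)n$.*

*Proof.* The first claim is trivial if $n\ge L$. Otherwise some row and some column contain no boundary bond, and we may suppose that both lie outside $U$. Every site of $U$ then has a boundary bond in its row and in its column, so $|U|\le n^2$.

For the second claim, choose independent uniform points $u_I\in I$ and $v_{I'}\in I'$ in the intervals of the two coordinates. Put $I\times I'$ in $A$ if $(u_I,v_{I'})\in U$. A boundary between two cells that are adjacent in the first coordinate has length $|I'|$. It requires a bond of $\partial U$ between their sample points, in the row $v_{I'}$. Each row of $I'$ is sampled with probability $1/|I'|$. The same holds for columns, so $\mathbb E|\partial A|\le n$.

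Join each site to the sample point of its cell, first along a row and then along a column. A site of $A\triangle U$ has a bond of $\partial U$ on its path, and each bond lies on at most $2r$ paths on average. So $\mathbb E|A\triangle U|\le2rn$, and some choice of points does at least as well as the mean. ∎

For a set $A$ of face bonds, let $J^A$ be $J$ with the couplings in $A$ reversed. Call a sample *balanced* if

$$
\ln Z(J^A)-\ln Z(J)\le8\beta L^2/r \tag{6}
$$

at both temperatures, for every slab, every $r\le h$, and every $A$ that is a union of $r$-cells on the two faces of that slab.

**Lemma 3.** *A sample fails to be balanced with conditional probability at most $\exp(-cL^{2a})$.*

*Proof.* Fix all couplings except the $2L^2$ on the two faces. The left side of (6) has mean zero, because $J^A$ and $J$ have the same law. Reversing one coupling changes it by at most $4\beta$. By McDiarmid's bounded-difference inequality [18], (6) fails with probability at most $e^{-4L^2/r^2}$. There are at most $2^{2L^2/r^2}$ sets $A$. Summing over everything gives at most $6Mh\,e^{-2L^2/h^2}$. ∎

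We can now exclude domain walls from the interior of the slabs.

**Lemma 4.** *In a balanced sample, with $\mu$-probability at least $1-e^{-L^{1/4}}$, no large circuit of $S$ contained in $\partial\sigma$ has a bond in $S_h$.*

*Proof.* Let $V\subset S$, and let $A(V)$ be the set of face bonds attached to $V$. Flip the spins in $V$ and the couplings in $A(V)$. The face terms of the energy are unchanged, so for $\Gamma'\subset\partial V$,

$$
\mu(\Gamma'\subset\partial\sigma)\le e^{-2\beta|\Gamma'|+2\beta|\partial V\setminus\Gamma'|}\;\frac{Z(J^{A(V)})}{Z(J)}. \tag{7}
$$

Let $1\le j\le h$. For a set $\Gamma'$ of bonds of $S_j$, let $n(\Gamma')\le4L^2$ be the number of its bonds lying in the two outer layers of $S_j$. Call $\Gamma'$ *admissible* if both of the following hold:

- it is the set of broken bonds of some configuration $\psi$ on $S_j$;
- it is a disjoint union of circuits of $S_j$, at most $n(\Gamma')$ of which are small.

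If $\Gamma$ comes from a cleaning, its restriction to $S_j$ is admissible. Indeed, the restriction of each large circuit $\gamma$ splits into circuits of $S_j$. A piece with no bond in the outer layers of $S_j$ is even in $S$, and hence equals $\gamma$.

Fix $b$ with $\ln3<b<2\beta(1-g)$, which is possible because $g<\alpha$. By Lemma 1,

$$
\sum_{\substack{\Gamma'\text{ admissible}\\ n(\Gamma')=n}}e^{-b|\Gamma'|}\le\Big(1+\sum_{\gamma\text{ small}}e^{-b|\gamma|}\Big)^n\prod_{\gamma\text{ large}}\big(1+e^{-b|\gamma|}\big)\le2L^{4n}.
$$

Suppose that (7) gives $\mu(\Gamma'\subset\partial\sigma)\le e^{-2\beta|\Gamma'|+E(n)}$ for a class of admissible sets, where $n=n(\Gamma')$. A union bound then shows that, except with probability $CL^2e^{-2L^{1/4}}$, every broken set in the class satisfies

$$
(2\beta-b)|\Gamma'|\le E(n)+4n\ln L+2L^{1/4}. \tag{8}
$$

We use two choices of $V$.

*First choice.* Let $r=\lceil j/\ln L\rceil$. Inside $S_j$ take $V=\{\psi=-1\}$. In each outer layer of $S_j$, approximate this set by the union of $r$-cells from Lemma 2. Extend that union vertically through the $j$ shallower layers, up to the face. Then $|\partial V\setminus\Gamma'|\le(j+2r)n$, and (6) applies to $A(V)$. So (8) holds with

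$$
E(n)=2\beta(j+2r)n+8\beta L^2/r .
$$

*Second choice.* Consider the class $|\Gamma'|<L^2/2$. We claim that the global sign of $\psi$ can be chosen so that at most $8n^2$ sites of the outer layers have $\psi=-1$. This is trivial if $n\ge L/2$. Otherwise, by Lemma 2, the minority spins of the two layers number at most $n^2<L^2/4$ in total. The two majority signs agree, since otherwise more than $3L^2/4$ vertical lines would contain a bond of $\Gamma'$. This proves the claim. Take $V=\{\psi=-1\}\subset S_j$. Then $A(V)$ is empty, and (8) holds with

$$
E(n)=16\beta n^2 .
$$

With probability at least $1-e^{-L^{1/4}}$, both versions of (8) hold for all $j\le h$. Suppose that they do, and that a large circuit $\gamma_0\subset\partial\sigma$ has a bond in $S_h$. Take a cleaning whose decomposition includes $\gamma_0$. Let $t_j$ be the number of bonds of $\Gamma$ in $S_j$, and $n_j$ the number in the outer layers of $S_j$. Then $t_{j+1}\le t_j-n_j$.

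For $j\ge j_0=\lceil\ln^2L\rceil$ we have $2r+\ln L=o(j)$. Since $2\beta-b>2\beta g$, the first choice gives

$$
g\,t_j\le j\,n_j+CL^2(\ln L)/j .
$$

In particular $t_{j_0}\le CL^2\ln^2L$. Using $(1+1/j)^g(1-g/j)\le1$, we also get

$$
(j+1)^g\,t_{j+1}\le j^g\,t_j+CL^2(\ln L)\,j^{g-2}.
$$

The last term is summable in $j$, so $t_j\le CL^2(\ln L)^4j^{-g}$. Because $(1-a)(2+g)>2$, at $j_1=\lceil h/2\rceil$ we have

$$
t_{j_1}\le h^2L^{-c}. \tag{9}
$$

For $j\ge j_1$ the second choice is therefore available, and it gives $t_j\le C_1(n_j^2\ln L+L^{1/4})$ for a constant $C_1$. The rest is a minimal-section argument of the kind used for equilibrium crystal shapes [19]. As long as $t_j\ge2C_1L^{1/4}$, we have $n_j\ge(t_j/2C_1\ln L)^{1/2}$, and so

$$
\sqrt{t_{j+1}}\le\sqrt{t_j}-\frac{1}{2\sqrt{2C_1\ln L}} .
$$

By (9), this lasts only $o(h)$ steps. Hence $t_{j_2}<2C_1L^{1/4}$ for some $j_2\le3h/4$.

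But $\gamma_0$ is connected and reaches $S_h$. It either lies in $S_{j_2}$, or crosses all depths between $j_2$ and $h$. In both cases $t_{j_2}\ge\ell$, which is a contradiction. ∎

The next step is to show that a slab transmits nothing but a sign. We use the standard exploration of clusters from the boundary [20].

The *rim* of a set $B$ consists of its sites that have a neighbor outside $B$. For $s=\pm1$, the *$s$-crust* of $B$ is the union of the rim, the sites joined to the rim within $B$ by a path of $(-s)$-spins, and the neighbors in $B$ of the latter sites. Whether the crust equals a given set depends only on the spins in that set. Every crust site adjacent to the rest of $B$ has spin $s$.

Let $R^s$ be the event that the $s$-crust of $S_h$ contains no site of depth greater than $h+2\ell$.

*On the event of Lemma 4, exactly one of $R^+$ and $R^-$ holds.* Indeed, a cleaning is constant on $S_h$, say equal to $s$. The $(-s)$-clusters there have diameter at most $\ell$, so $R^s$ holds. Suppose that $R^{-s}$ also holds, and let $Y$ be the union of all clusters of $S_h$ that meet its lower outer layer. The boundary of $Y$ in $S_h$ is broken and has no bond in the outer layers, so it is even in $S$. A vertical line across $S_h$ crosses it an odd number of times. It crosses any small circuit $\gamma$ in it an even number of times, because $U_\gamma$ cannot meet either outer layer. So the boundary of $Y$ contains a large circuit, contrary to Lemma 4.

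Call $S_{h+5\ell}$ the *core* of $S$, and fix a layer $\Pi$ in it. For $\Delta\subset S_{h+1}$, let $\nu_\Delta$ be the ferromagnetic Gibbs measure on $\Delta$ with all other spins equal to $+1$. Let $m$ be the magnetization at the center of a cube of radius $2\ell$ with plus boundary condition. It is at least the spontaneous magnetization of the three-dimensional Ising model, which is positive because $\beta>\frac12\ln3$ exceeds even the two-dimensional critical value.

**Lemma 5.** *Let $S_{h+2\ell+1}\subset\Delta\subset S_{h+1}$. Up to negligible errors, uniformly in $\Delta$, we have $\nu_\Delta(\sigma_x)=m$ for $x$ in the core, and $\nu_\Delta(\sigma_x\sigma_y)=m^2$ for core sites at distance greater than $2\ell$. Moreover, $\nu_\Delta(\sigma\equiv+1\text{ on }\Pi)$ equals a number $p>0$ independent of $\Delta$, up to a negligible relative error.*

*Proof.* Under $\nu_{S_{h+1}}$, a cleaning equals $+1$ outside $S_{h+1}$, since no $U_\gamma$ can meet the two large connected plus regions there. Flipping $\{\psi=-1\}$ shows that a given $\Gamma$ is broken with probability at most $e^{-2\beta|\Gamma|}$. A minus cluster of diameter greater than $\ell$ requires $\Gamma\neq\emptyset$, so it has probability at most

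$$
\epsilon_L=\prod_{\gamma\text{ large}}\big(1+e^{-2\beta|\gamma|}\big)-1\le e^{-c\sqrt L}.
$$

By the FKG inequality [13], the same bound holds in every smaller domain.

Let $B\subset\Delta$ be the cube of radius $2\ell$ around a core site $x$, and let $F$ be any set of sites not containing $x$. We claim that

$$
\nu_{B\setminus F}(\sigma_x)-2\epsilon_L\ \le\ \nu_{\Delta\setminus F}(\sigma_x)\ \le\ \nu_{B\setminus F}(\sigma_x). \tag{10}
$$

The upper bound is monotonicity in the domain. For the lower bound, condition on the plus-crust of $B$. With probability at least $1-\epsilon_L$ it misses $x$. In that case $x$ lies in a subdomain of $B\setminus F$ with plus boundary condition, and monotonicity applies again.

Taking $F=\emptyset$ gives the first statement. Taking $F=\{y\}$ shows that $\nu_\Delta(\sigma_x\mid\sigma_y=1)=m$ up to a negligible error, which gives the second. For the third, fix the spins of $\Pi$ to $+1$ one at a time. Each of the $L^2$ conditional probabilities is at least $1/2$ and, by (10), differs by at most $\epsilon_L$ from a number independent of $\Delta$. ∎

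*Proof of Theorem 1.* Consider a balanced sample. Number the slabs $k=1,\dots,3M$ around the torus, with events $R_k^\pm$ and layers $\Pi_k$. Define a measure on spins and slab signs $s=(s_k)$ by

$$
\tilde\mu(\sigma,s)=\mu(\sigma)\prod_k\mathbf 1\big[R_k^{s_k}\big].
$$

The sum of the product over $s$ never exceeds $2^{3M}$, and it equals $1$ outside an event of probability $3Me^{-L^{1/4}}$. Since $M\le L^{2/9}$, the spin marginal of $\tilde\mu$ differs negligibly from $\mu$ in total variation.

Call a site *exterior* if it does not belong to $S_{h+1}$ for any slab $S$. Only $O(M\ell L^2)$ sites are neither exterior nor in a core; call these *exceptional*.

Condition $\tilde\mu$ on $s$, on the $s_k$-crusts, and on all spins outside the domains $\Delta_k$ that the crusts enclose. The spins in different $\Delta_k$ are then independent, and those in $\Delta_k$ have law $\nu_{\Delta_k}$, up to the overall sign $s_k$. Lemma 5 now has three consequences, each up to negligible errors.

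1. For $x,y$ in the same core and at distance greater than $2\ell$, $G_T(x,y)=m^2$.
2. For other non-exceptional pairs not lying in the same core, a core spin of slab $k$ may be replaced by $ms_k$ when computing $G_T(x,y)$.
3. The joint law of $s$ and the exterior spins is unchanged if we condition $\tilde\mu$ on $\sigma\equiv s_k$ on $\Pi_k$ for all $k$. This is because the conditional probability of that event is constant up to a negligible relative error.

Let $\hat\mu$ be the conditioned measure in item 3. Each $R_k^{s_k}$ is the intersection of one event below $\Pi_k$ and one above it. Given $s$, the measure $\hat\mu$ therefore factorizes over the *segments* between consecutive layers $\Pi_k,\Pi_{k+1}$. The partition function $z_k(s_k,s_{k+1})$ of a segment, with these two events imposed, is positive and invariant under a global flip. So the signs $s_k$ form an Ising ring with couplings

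$$
K_k=\tfrac12\ln\frac{z_k(+,+)}{z_k(+,-)} .
$$

By flip symmetry, the conditional mean of a spin in segment $k$ is $us_k+vs_{k+1}$, with $|u|+|v|\le1$.

If slabs $k$ and $k+1$ touch, $K_k$ depends only on the $L^2$ couplings of their common face. Reversing one of these changes $K_k$ by at most $2\beta$. Reversing all of them changes the sign of $K_k$, as one sees by flipping the upper half of the segment. Reverse them one at a time in a fixed order. At least one of the $L^2+1$ configurations obtained has $|K_k|\le\beta$, and each of them is uniformly distributed. Hence

$$
\mathrm{Prob}\big[|K_k|\le\beta\big]\ge(L^2+1)^{-1}.
$$

Each period has two such contacts. Impose $|K_k|\le\beta$ at temperature $T_1$ on the first, and at $T_2$ on the second. These $2M$ conditions are independent, so they hold with probability at least $\exp(-CL^{2a/3}\ln L)$. This is much larger than the failure probability in Lemma 3. Together with (5), it shows that the slabs are ferromagnetic, the sample is balanced and all contacts are tuned with probability at least $\exp(-L^{3-\kappa})$.

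It remains to bound $X^J_{T_1,T_2}$ on this event. Fix either temperature and let $\theta=\tanh\beta<1$. On an Ising ring,

$$
\langle s_ks_l\rangle=\frac{\prod_{\text{one arc}}\tanh K+\prod_{\text{other arc}}\tanh K}{1+\prod_{\text{ring}}\tanh K}.
$$

Let $x,y$ be non-exceptional sites whose periods are at cyclic distance $d\ge4$. Between the slab signs on which they depend, each arc contains at least $d-3$ complete periods, and so at least $d-3$ factors of modulus at most $\theta$. The denominator is at least $1-\theta$. Therefore, up to a negligible error,

$$
|G_T(x,y)|\le C\theta^{d}, \tag{11}
$$

and this is trivially true for $d\le3$ as well.

Let $Q$ be the core of the thick slab, so that $|Q|\ge WL^2/2$. Each period has $O(L^3/M)$ sites outside $Q$. By item 1 and (11),

$$
\|G_T-m^2P\|^2\le C\Big(|Q|\ell^3+M\ell L^5+\frac{L^6}{M}+\frac{|Q|L^3}{M}\Big).
$$

The four terms come from close pairs in $Q$, pairs with an exceptional site, pairs outside $Q$, and pairs with one site in $Q$. Dividing by $|Q|^2$ gives at most

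$$
C\big(L^{\kappa'-3/2}+L^{2a/3+2\kappa'-1/2}+L^{2\kappa'-2a/3}+L^{\kappa'-2a/3}\big).
$$

All four exponents are negative, because $\kappa'<a/3<1/9$. Since $m$ is bounded below, (4) applies with $\eta$ a negative power of $L$. This proves (2). ∎

We turn to what these results mean for the analysis of TC. In the samples constructed above, the numerator and the denominator of $X^J_{T_1,T_2}$ both tend to zero. The chaotic parameter only compares them, so it does not register how small the region is that the two temperatures share. The normalization that helps in small systems is thus what destroys the volume-order law in large ones. Our construction does not rule out such a law for the unnormalized overlap.

One might hope to recover the diverging chaos length of [7] from an unnormalized potential. For the joint law $\mathbb P$ of couplings and replicas in the $\pm J$ model, an elementary block argument excludes this. Divide the torus into boxes $B$ with sides between $r$ and $2r$, and let

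$$
\bar q_r=L^{-3}\sum_B\Big|\sum_{x\in B}\sigma^{T_1}_x\sigma^{T_2}_x\Big| .
$$

Flipping the first replica on the boxes with negative overlap turns $q_{T_1,T_2}$ into $\bar q_r$. This map changes at most $3L^3/r$ bond terms and has at most $2^{L^3/r}$ preimages. Hence

$$
\mathbb P[\bar q_r\ge u]\le e^{(6/T_1+\ln2)L^3/r}\;\mathbb P[q_{T_1,T_2}\ge u]. \tag{12}
$$

If the last probability is at most $e^{-IL^3}$ with $I>0$, then $\bar q_r<u$ with overwhelming probability for every $r\ge2(6/T_1+\ln2)/I$. This length does not depend on $L$. A positive potential of this kind is therefore incompatible with an overlap that stays of order one up to a length $L^{0.4}$.

To summarize, the large-deviation potential of the chaotic parameter in the three-dimensional $\pm J$ spin glass tends to zero at least as fast as a power of $L$, at every pair of temperatures in the spin-glass phase. For Gaussian couplings in three dimensions, a non-chaotic sample has probability at least $\exp[-CL^{12/5}(\ln L)^{3/5}]$. The potential remains a useful summary of data at simulated sizes, but the existence of TC and the scaling of the chaos length cannot be deduced from a positive infinite-volume limit of it. The exact decay rate of the probability of non-chaotic samples is not determined here.

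---

[1] S. R. McKay, A. N. Berker and S. Kirkpatrick, Phys. Rev. Lett. **48**, 767 (1982); D. S. Fisher and D. A. Huse, Phys. Rev. Lett. **56**, 1601 (1986); A. J. Bray and M. A. Moore, Phys. Rev. Lett. **58**, 57 (1987).

[2] E. D. Dahlberg et al., *Spin-glass dynamics: experiment, theory and simulation*, arXiv:2412.08381.

[3] T. Rizzo and A. Crisanti, Phys. Rev. Lett. **90**, 137201 (2003); G. Parisi and T. Rizzo, J. Phys. A **43**, 235003 (2010).

[4] P. M. Aronow and P. Lopatto, *Overlap structure of mixed even p-spin models*, arXiv:2609.17442.

[5] S. Ganguly, V. Ginsburg and Z. Himwich, *Temperature chaos in directed polymers*, arXiv:2607.18194.

[6] S. Chatterjee, *Spin glass phase at zero temperature in the Edwards-Anderson model*, arXiv:2301.04112.

[7] L. A. Fernandez, V. Martin-Mayor, G. Parisi and B. Seoane, EPL **103**, 67003 (2013).

[8] M. Ney-Nifle and A. P. Young, J. Phys. A **30**, 5311 (1997).

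[9] A. Billoire, *Rare events analysis of temperature chaos in the Sherrington-Kirkpatrick model*, arXiv:1401.4341.

[10] A. Billoire et al., *Dynamic variational study of chaos: spin glasses in three dimensions*, arXiv:1709.09829.

[11] M. Hasenbusch, A. Pelissetto and E. Vicari, Phys. Rev. B **78**, 214205 (2008).

[12] R. B. Griffiths, Phys. Rev. Lett. **23**, 17 (1969).

[13] S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017), Chap. 3.

[14] J. Ding and Z. Zhuang, *Long range order for random field Ising and Potts models*, arXiv:2110.04531.

[15] D. S. Fisher, J. Fröhlich and T. Spencer, J. Stat. Phys. **34**, 863 (1984).

[16] A. C. D. van Enter, I. Medved' and K. Netočný, arXiv:math-ph/0108011; A. C. D. van Enter, K. Netočný and H. G. Schaap, arXiv:math-ph/0408024.

[17] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, 1969).

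[18] C. McDiarmid, *On the method of bounded differences*, in *Surveys in Combinatorics* (Cambridge University Press, 1989), p. 148.

[19] T. Bodineau, D. Ioffe and Y. Velenik, J. Math. Phys. **41**, 1033 (2000).

[20] H.-O. Georgii, O. Häggström and C. Maes, *The random geometry of equilibrium phases*, arXiv:math/9905031.
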